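# The Maxwell count is exact for transversal families of stabilisers

Claude

*Autonomous unpublished manuscript*

## Abstract

Vermant proved that the Maxwell count characterises independence of generic motion sheaves on graphs when the vertex subspaces are lines. He deduced a Laman-type theorem for a Lie group $G$ with a one-dimensional stabiliser $H$, provided that $N_G(H)/H$ is finite.

We prove an exact formula for the number of stresses, for all hypergraphs and for subspaces of all dimensions. If the subspaces have at most a quarter of the ambient dimension, they need only be generic in an irreducible family that contains a complement to every subspace of complementary dimension. As consequences, we determine exactly which pairs $(G,H)$ with $\dim H=1$ obey the Maxwell count, and we prove that every torus in every compact simple Lie group obeys it. In particular, Laman's theorem extends to the full flag manifolds $G/T$.

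## 1. Introduction

### 1.1 The problem

Let $\mathbb V$ be a real vector space of dimension $n\ge1$. A *hypergraph* $\Gamma=(V,E)$ is a finite set $V$ with a nonempty finite family $E$ of nonempty subsets, repetitions allowed. Graphs are simple unless stated otherwise.

A *configuration* $S$ assigns to each vertex $v$ a subspace $S_v\le\mathbb V$ of dimension $s_v$. Put $d_v=n-s_v$ and $S_e=\bigcap_{v\in e}S_v$. The cohomology groups $H^0$ and $H^1$ of the *motion sheaf* of $(\Gamma,S)$ [V] are the kernel and cokernel of

$$
\bigoplus_{e\in E}\mathbb V/S_e\ \oplus\ \bigoplus_{v\in V}\mathbb V/S_v\longrightarrow\bigoplus_{(v,e):\,v\in e}\mathbb V/S_v,\qquad (p,w)\mapsto(p_e-w_v). \tag{1}
$$

Write $h^0,h^1$ for their dimensions. The configuration is *independent* if $h^1=0$. By rank–nullity, $h^1$ determines $h^0$.

For nonempty $F\subseteq E$, let $V(F)$ be the union of the edges in $F$. Define

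$$
\varepsilon(F)=\sum_{v\in V(F)}d_v(\deg_Fv-1)-n(|F|-1),\qquad
\mu(\Gamma)=\max_{\mathcal P}\sum_{F\in\mathcal P}\varepsilon(F),
$$

where $\mathcal P$ runs over the partitions of $E$. Every configuration satisfies $h^1\ge\mu(\Gamma)$, by Lemma 1 below. The problem is to decide when equality holds generically.

Single edges have $\varepsilon=0$. Hence $\mu(\Gamma)=0$ exactly when $\varepsilon(F)\le0$ for all $F$. This is the *Maxwell count*. For a graph with all $s_v=s$ it reads

$$
(n-2s)|F|\le(n-s)|V(F)|-n\qquad(\emptyset\ne F\subseteq E). \tag{2}
$$

For $2s<n$, this is the $(n-s,n)$-sparsity of $(n-2s)\Gamma$ considered in [V]. Call the graph *tight* if (2) holds and $(n-2s)|E|=(n-s)|V|-n$.

If $S_u\cap S_v=0$ on every edge, then $h^0=h^1+(n-s)|V|-(n-2s)|E|$, and rigidity means $h^0=n$. In that case, $h^1=\mu(\Gamma)$ implies that the configuration is minimally rigid exactly when the graph is tight.

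The motivating case comes from graph-of-groups realisations [SV]. Let $G$ be a Lie group and $H$ a Lie subgroup, with Lie algebras $\mathfrak g$ and $\mathfrak h$. A point $(g_v)\in G^V$ gives the configuration $S_v=\operatorname{Ad}(g_v)\mathfrak h$ in $\mathbb V=\mathfrak g$. Call $(G,H)$ **Maxwell-exact** if, for every hypergraph $\Gamma$, we have $h^1=\mu(\Gamma)$ on a dense open subset of $G^V$.

### 1.2 Previously known results

Vermant's main theorem [V, Theorem 2.6] says that (2) characterises generic independence for graphs when $s=1$ and $n\ge3$. This is a form of the parallel redrawing theorem [W2, Theorem 8.2.2].

He deduces the same criterion for $(G,H)$ when $H$ is connected and one-dimensional and $N_G(H)/H$ is finite [V, Theorem 3.11]. This hypothesis makes the orbit of $\mathfrak h$ open in $\mathbb P(\mathfrak g)$. It also makes $\mathfrak h$ a Cartan subalgebra, so it holds in no semisimple group of dimension greater than three.

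For $1<s\le(n+2)/4$, he obtains the criterion for fully generic subspaces conditionally on a conjecture of Szegő.

The following related cases are also known.

- Whiteley [W1] treated generic hyperplanes, $s=n-1$. Brakensiek, Dhar and Gopi [BDG] proved, in coding-theoretic form, an analogue for hyperplanes whose normals lie on an irreducible spanning variety.
- Tay [Tay] treated rod-bar and identified body-hinge frameworks; see also Tanigawa [Tan]. Here $s=1$, and the $S_v$ lie on a Plücker-embedded Grassmannian.
- Tyomkyn [Ty] treated graphs with $n=3$, $s=1$ and the $S_v$ on an irreducible plane curve. Curves of degree at least three give the Laman matroid. Conics give Kalai's hyperconnectivity matroid $\mathcal H_2$ [Ka], which Bernstein [Be] characterised combinatorially.

### 1.3 New results

Subsets of Grassmannians carry the induced Zariski topology and need not be closed.

**Definition.** A set $X\subseteq\operatorname{Gr}(s,\mathbb V)$ is *transversal* if every subspace of dimension $n-s$ has a complement belonging to $X$.

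For $s=1$, this just says that $X$ spans $\mathbb V$. If $X$ is irreducible and transversal and $2s\le n$, two generic members of $X$ meet trivially.

**Theorem A.** Let $\Gamma$ be a hypergraph, and let $X_v\subseteq\operatorname{Gr}(s_v,\mathbb V)$ be irreducible for each $v\in V$. Assume one of the following.

- **(a)** Each $X_v$ is Zariski dense in its Grassmannian.
- **(b)** Each $X_v$ is transversal, and $4s_v\le n$ whenever $\deg v\ge3$.
- **(c)** $n=3$, all $s_v=1$, and no $X_v$ lies on a conic, degenerate or not.

Then $h^1=\mu(\Gamma)$ on a nonempty Zariski open subset of $\prod_vX_v$.

Part (a) extends Vermant's main theorem to all dimensions and all hypergraphs, without Szegő's conjecture. We prove it directly. Its independence criterion can also be deduced from [W1] by replacing each $S_v$ with $d_v$ hyperplanes. Part (c) extends Tyomkyn's result to hypergraphs.

**Part (b) is the main new result.** It allows families of arbitrarily high codimension, such as adjoint orbits, and it leads to the next two theorems.

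**Theorem B.** Let $G$ be a Lie group of dimension $n\ge3$, and let $H$ be a one-dimensional Lie subgroup. The following are equivalent.

1. $(G,H)$ is Maxwell-exact.
2. Every tight graph is independent on a dense open subset of $G^V$.
3. $\mathfrak h$ lies in no proper ideal of $\mathfrak g$, and $(\mathfrak g,\mathfrak h)$ is not $\mathfrak{sl}_2(\mathbb R)$ with a nilpotent line.

Thus the normaliser hypothesis is replaced by a necessary and sufficient condition. The condition holds for every one-dimensional subgroup of every simple Lie group of dimension greater than three. It also holds for screw motions of any finite pitch in $SE(3)$, where pitch zero is Tay's case. Proposition 4 computes the generic $h^1$ of graphs in the remaining cases, for connected $G$.

**Theorem C.** Suppose that $\mathfrak g_{\mathbb C}$ is simple, as it is for every compact simple group. Then $(G,H)$ is Maxwell-exact in each of the following cases.

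1. $\mathfrak h_{\mathbb C}$ lies in a Cartan subalgebra. In particular, $H$ may be any torus.
2. $H$ is any Lie subgroup of dimension at most $s_0$, where $s_0$ is given by the table.

| Type of $\mathfrak g_{\mathbb C}$ | $B_r,C_r\ (r\ge2)$, $D_r\ (r\ge4)$ | $G_2,E_6$ | $F_4,E_7$ | $E_8$ |
|---|---|---|---|---|
| $s_0$ | 2 | 3 | 4 | 6 |

A simple Lie algebra of rank $r$ and Coxeter number $c$ has dimension $r(c+1)$. Dividing (2) by $r$ therefore gives the following.

**Corollary (Laman's theorem for flag manifolds).** Let $G$ be a compact simple Lie group with maximal torus $T$ and Coxeter number $c$. A graph is generically minimally rigid in $G/T$ if and only if $(c-1)|E|=c|V|-(c+1)$ and

$$
(c-1)|F|\le c\,|V(F)|-(c+1)\qquad(\emptyset\ne F\subseteq E).
$$

For $SU(N)$ we have $c=N$. The case $N=2$ is the Geiringer–Laman theorem on the sphere.

Section 6 also extends Vermant's theorem on associated sheaves to every $s<n/2$. Our results do not cover bar-joint frameworks in $\mathbb R^3$, where $(n,s)=(6,3)$ and the orbit is not dense.

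## 2. Motions and stresses

Define the space of *motions*

$$
P(\Gamma,S)=\{p\in\mathbb V^E:\ p_e-p_f\in S_v\text{ whenever }v\in e\cap f\}.
$$

It contains the $n$-dimensional space of constant motions. A motion is *injective* if the vectors $p_e$ are pairwise distinct.

A *stress* is a family of covectors $\omega_{ve}\in S_v^\perp\le\mathbb V^*$, indexed by the incidences $v\in e$, such that

$$
\sum_{e\ni v}\omega_{ve}=0\quad\text{for each }v,\qquad
\sum_{v\in e}\omega_{ve}=0\quad\text{for each }e.
$$

The stresses form the annihilator of the image of (1), so their space has dimension $h^1$.

In (1), discard isolated vertices and replace each $\mathbb V/S_e$ by $\mathbb V$. The cokernel is unchanged, and the kernel becomes isomorphic to $P(\Gamma,S)$. Hence

$$
\dim P(\Gamma,S)-h^1(\Gamma,S)=\chi(\Gamma):=n|E|-\sum_{v\in V(E)}d_v(\deg v-1). \tag{3}
$$

The equations defining $P(\Gamma,S)$ can be written with coefficients that are regular functions of $S$, for example using orthogonal projections. So $\dim P(\Gamma,S)$ is upper semicontinuous in the Zariski topology.

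For a partition $\mathcal P$ of $E$, let $\Gamma/\mathcal P$ be the hypergraph with one edge $V(F)$ for each block $F$. Passing to $\Gamma/\mathcal P$ does not increase any vertex degree. The next lemma uses the familiar partition into rigid components; compare [LY].

**Lemma 1.** Every configuration satisfies $h^1(\Gamma,S)\ge\mu(\Gamma)$. If the inequality is strict, then some $\Gamma/\mathcal P$ has both an injective motion and a nonzero stress.

*Proof.* The motions of $\Gamma/\mathcal P$ are the motions of $\Gamma$ that are constant on blocks. Also,

$$
\chi(\Gamma/\mathcal P)-\chi(\Gamma)
=\sum_vd_v(\deg_\Gamma v-\deg_{\Gamma/\mathcal P}v)-n(|E|-|\mathcal P|)
=\sum_{F\in\mathcal P}\varepsilon(F).
$$

So (3) gives

$$
h^1(\Gamma,S)\ge h^1(\Gamma/\mathcal P,S)+\sum_{F\in\mathcal P}\varepsilon(F), \tag{4}
$$

with equality if every motion of $\Gamma$ is constant on blocks. This proves the first assertion.

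Now put $e$ and $f$ in the same block when $p_e=p_f$ for every motion $p$. For this partition, (4) is an equality. A real vector space is not a finite union of proper subspaces, so $\Gamma/\mathcal P$ has an injective motion. If $h^1(\Gamma,S)>\mu(\Gamma)$, equality in (4) forces $h^1(\Gamma/\mathcal P,S)>0$. ∎

Next fix a hypergraph $\Delta$, a configuration $S$ and a non-isolated vertex $v$. Let $P_v$ be the space defined like $P(\Delta,S)$, but with the conditions at $v$ omitted. It does not depend on $S_v$. Every stress $\omega$ of $\Delta$ satisfies

$$
\sum_{e\ni v}\omega_{ve}(q_e)=0\qquad(q\in P_v). \tag{5}
$$

Indeed, the sum of $\omega_{ue}(q_e)$ over all incidences vanishes by the edge equations. Each vertex $u\ne v$ contributes zero, because the $q_e$ with $e\ni u$ agree modulo $S_u$, while the covectors $\omega_{ue}\in S_u^\perp$ sum to zero.

Say that $S_v$ is *optimal in* a set $X\ni S_v$ if replacing $S_v$ by another member of $X$ cannot decrease $\dim P(\Delta,S)$.

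**Lemma 2.** Suppose that $v$ lies in exactly two edges $e,f$, and that $S_v$ is optimal in a transversal set $X$. If some motion $p$ has $p_e\ne p_f$, then every stress has $\omega_{ve}=\omega_{vf}=0$.

*Proof.* Define $\delta:P_v\to\mathbb V$ by $\delta(q)=q_e-q_f$, and let $U$ be its image. Then

$$
\dim P(\Delta,S)=\dim\ker\delta+\dim(U\cap S_v).
$$

Thus $S_v$ minimises $\dim(U\cap S')$ over $S'\in X$.

Apply transversality to a subspace of dimension $n-s_v$ that contains $U$ or is contained in $U$. This shows that the minimum is $\max(0,\dim U+s_v-n)$. Since $0\ne p_e-p_f\in U\cap S_v$, it follows that $U+S_v=\mathbb V$.

The covector $\omega_{ve}=-\omega_{vf}$ annihilates $S_v$ by definition, and it annihilates $U$ by (5). Hence it is zero. ∎

We shall twice use the following standard *constant-rank fact*. Let $A(t)$ be a smooth family of matrices with $\operatorname{rank}A(t)\le\operatorname{rank}A(0)$ for small $t$. Then the rank is constant near $0$, and every vector of $\ker A(0)$ extends to a smooth curve $z(t)\in\ker A(t)$. First-order arguments of this kind are common in generic rigidity; see for example [Co].

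**Lemma 3.** Suppose that $S_v$ is optimal in $\operatorname{Gr}(s_v,\mathbb V)$. Then every motion $p$, every stress $\omega$ and every $\phi\in\mathbb V^*$ satisfy

$$
\sum_{e\ni v}\phi(p_e)\,\omega_{ve}=0.
$$

*Proof.* Let $T\in\operatorname{End}\mathbb V$, and replace $S_v$ by $(1+tT)S_v$. By optimality and the constant-rank fact, $p$ extends to a smooth curve $p(t)$ of motions of these configurations. The curve lies in $P_v$, so $q=p'(0)$ lies in $P_v$.

For edges $e,f\ni v$ we have $(1+tT)^{-1}(p_e(t)-p_f(t))\in S_v$. Differentiating at $0$ shows that the vectors $q_e-Tp_e$, for $e\ni v$, agree modulo $S_v$. Therefore

$$
\sum_{e\ni v}\omega_{ve}(q_e-Tp_e)=0.
$$

By (5), $\sum_{e\ni v}\omega_{ve}(Tp_e)=0$. Now take $T(x)=\phi(x)y$, with $y\in\mathbb V$ arbitrary. ∎

## 3. Proof of Theorem A

In case (a) we may assume that each $X_v$ is the whole Grassmannian, since a product of dense sets meets every nonempty open set.

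The set $\prod_vX_v$ is irreducible. Up to relabelling edges, there are finitely many hypergraphs $\Delta$ with vertices in $V$ and at most $|E|$ edges. By semicontinuity, the configurations that minimise $\dim P(\Delta,\cdot)$ on $\prod_vX_v$ for all these $\Delta$ form a nonempty open set.

In case (c), shrink this set so that any three or fewer of the lines $S_v$ are linearly independent. This is possible because each $X_v$ spans $\mathbb V$.

Fix $S$ in this open set. Each $S_v$ is optimal in $X_v$ for each of the hypergraphs above. Suppose that $h^1(\Gamma,S)>\mu(\Gamma)$. By Lemma 1, some quotient $\Gamma_0=\Gamma/\mathcal P$ has an injective motion $p$ and a nonzero stress. We derive a contradiction in each case.

### Case (a)

Let $\omega$ be any stress of $\Gamma_0$ and let $\phi\in\mathbb V^*$. Then $(\phi(p_e)\omega_{ve})$ is again a stress. Its edge equations are immediate, and its vertex equations are Lemma 3. By iteration and linearity, $(Q(p_e)\omega_{ve})$ is a stress for every polynomial function $Q$ on $\mathbb V$.

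Fix an edge $f$. Since $p$ is injective, we can choose $Q$ with $Q(p_f)=1$ and $Q(p_e)=0$ for $e\ne f$. The vertex equations of the resulting stress say that $\omega_{vf}=0$ for all $v\in f$. As $f$ was arbitrary, $\omega=0$. This is a contradiction.

### A minimal stress

For the other two cases, choose a nonzero stress $\omega$ of $\Gamma_0$ whose support, as a set of incidences, is minimal under inclusion. Let $\Delta$ be the hypergraph formed by these incidences and by the vertices and edges occurring in them. The motion $p$ restricts to an injective motion of $\Delta$. From now on, degrees and edge sizes refer to $\Delta$.

By the stress equations, every vertex has degree at least two and every edge has size at least two. In both (b) and (c), the sets $X_v$ are transversal. So Lemma 2 excludes degree two, and

$$
\deg v\ge3\quad\text{for every vertex of }\Delta. \tag{6}
$$

By minimality, a stress of $\Delta$ that vanishes at one incidence is zero. Evaluation at one incidence is therefore injective, and $h^1(\Delta,S)\le n$. On the other hand, $p$ is not constant on $\Delta$, so $\dim P(\Delta,S)\ge n+1$. By (3),

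$$
0<\chi(\Delta)=\sum_v\Big(\sum_{e\ni v}\frac n{|e|}-d_v(\deg v-1)\Big).
$$

Hence some vertex $v$, of degree $k\ge3$, satisfies

$$
d_v(k-1)<\sum_{e\ni v}\frac n{|e|}\le\frac{nk}2. \tag{7}
$$

### Case (b)

By (6), $v$ also has degree at least three in $\Gamma$. So $d_v\ge3n/4$. Then (7) gives $3(k-1)<2k$, that is, $k<3$. This is a contradiction.

### Case (c)

Here (7) reads $2(k-1)<\sum_{e\ni v}3/|e|\le3k/2$, so $k=3$. If an edge at $v$ had size at least three, the middle sum would be at most $\frac32+\frac32+1=4$, which is impossible.

Thus the edges at $v$ are $e_i=\{v,u_i\}$ for $i=1,2,3$. The $u_i$ are distinct, since $u_i=u_j$ with $i\ne j$ would give $p_{e_i}-p_{e_j}\in S_v\cap S_{u_i}=0$.

If $S_v$ is replaced by a line $\mathbb Rx$, the motion space becomes isomorphic to the kernel of

$$
P_v\oplus\mathbb R^2\to\mathbb V^2,\qquad
(q,a,b)\mapsto(q_{e_1}-q_{e_3}-ax,\ q_{e_2}-q_{e_3}-bx).
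$$

Every minor of this map is a homogeneous polynomial of degree at most two in $x$. No nonzero polynomial of this kind vanishes on $X_v$. So the maximum rank over $X_v$ equals the maximum rank over all lines, and $S_v$ is optimal in $\operatorname{Gr}(1,\mathbb V)$.

Choose $\phi\in\mathbb V^*$ such that the numbers $t_i=\phi(p_{e_i})$ are distinct, and write $\omega_i=\omega_{ve_i}$. The vertex equation and Lemma 3 give

$$
\sum_i\omega_i=0,\qquad\sum_it_i\omega_i=0.
$$

Hence the three nonzero covectors $\omega_i$ are proportional. Each $\omega_i=-\omega_{u_ie_i}$ annihilates $S_{u_i}$. So $\omega_1$ annihilates $S_{u_1}+S_{u_2}+S_{u_3}=\mathbb V$, a contradiction. This proves Theorem A. ∎

**Remarks on the hypotheses of (b).** The constant $4$ cannot be replaced by $3$. A nondegenerate conic is transversal, but the tight graph $K_{3,3}$ is dependent on it (see Section 4).

Transversality cannot be weakened to spanning when $s>1$. In $\mathbb R^3\oplus\mathbb R^5$, let $X$ consist of the sums of one line from each summand. The 4-cycle is tight. However, any four members of $X$ are annihilated by a common nonzero covector, and this gives a stress around the cycle.

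## 4. One-dimensional stabilisers

We first explain how Theorem A applies to any pair $(G,H)$. Let $G^0$ be the identity component, and put

$$
X=\{\operatorname{Ad}(g)\mathfrak h:g\in G^0\}.
$$

Under a real-analytic map from a connected manifold, the preimage of a Zariski closed set is either everything or a closed nowhere dense set. Hence $X$ is irreducible. For the same reason, a nonempty Zariski open subset of $X^V$ pulls back to a dense open subset of $(G^0)^V$.

The same holds on every component of $G^V$, with the factors $X$ replaced by translates $\operatorname{Ad}(g)X$. The hypotheses of Theorem A are invariant under these translations. Therefore:

> **(∗)** If $X$ is Zariski dense in its Grassmannian, or if $X$ is transversal and $4\dim H\le\dim G$, then $(G,H)$ is Maxwell-exact.

Now let $\dim H=1$. The span of $X$ is the ideal $\mathfrak a$ generated by $\mathfrak h$. Put $m=\dim\mathfrak a$. Let $\mu_m(\Gamma)$ denote $\mu(\Gamma)$ computed with ambient dimension $m$ and all $s_v=1$. Let $b_1(\Gamma)$ be the first Betti number of the incidence graph.

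**Proposition 4.** Unless $m=3$ and $X$ lies on a conic in $\mathbb P(\mathfrak a)$, every hypergraph satisfies

$$
h^1=(n-m)\,b_1(\Gamma)+\mu_m(\Gamma)
$$

on a dense open subset of $(G^0)^V$. In the conic case, the formula holds for graphs with $\mu_m(\Gamma)$ replaced by the nullity of $E$ in $\mathcal H_2$.

*Proof.* Choose a vector space decomposition $\mathfrak g=\mathfrak a\oplus L$. A stress splits uniquely into a stress of the configuration in $\mathfrak a$ and an $L^*$-valued circulation on the incidence graph, oriented from $V$ to $E$. The circulations form a space of dimension $(n-m)b_1(\Gamma)$.

It remains to work in $\mathfrak a$, where $X$ is irreducible and spanning. If $m\le2$, then $X$ is dense and Theorem A(a) applies. If $m\ge4$, Theorem A(b) applies. If $m=3$ and $X$ lies on no conic, Theorem A(c) applies.

Suppose that $m=3$ and $X$ lies on a conic. Since $X$ is irreducible and spanning, the conic is nondegenerate and $X$ is Zariski dense in it. Identify $\mathfrak a^*$ with the binary quadratic forms so that the conic consists of the evaluation functionals. Then $S_v^\perp$ consists of the multiples of a linear form $\ell_v$.

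Generically the $\ell_v$ are pairwise non-proportional. The stresses of a graph are then exactly the families $\omega_{v,uv}=\gamma_{vu}\ell_u\ell_v$ with

$$
\gamma_{vu}=-\gamma_{uv},\qquad\sum_{u:\,uv\in E}\gamma_{vu}\ell_u=0\quad\text{for each }v. \tag{8}
$$

For generic $\ell_v\in\mathbb R^2$, these are the linear dependencies that define $\mathcal H_2$. ∎

### Proof of Theorem B

The implication 1 ⇒ 2 is immediate.

**2 ⇒ 3.** The cycle of length $n$ is tight. Indeed, $(n-2)n=(n-1)n-n$, and its proper subgraphs are forests, which satisfy (2). If $\mathfrak a\ne\mathfrak g$, this cycle has $h^1\ge n-m>0$ generically on $(G^0)^V$, by Proposition 4.

The nilpotent lines of $\mathfrak{sl}_2(\mathbb R)$ form a conic. For $n=3$ the graph $K_{3,3}$ is tight. Let its sides be $A$ and $B$, and choose nontrivial relations

$$
\sum_{u\in A}\lambda_u\ell_u=0,\qquad\sum_{v\in B}\lambda_v\ell_v=0.
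$$

Setting $\gamma_{uv}=-\gamma_{vu}=\lambda_u\lambda_v$ for $u\in A$ and $v\in B$ gives a nonzero solution of (8). This is the classical dependence of Bolker and Roth [BR].

**3 ⇒ 1.** The set $X$ spans $\mathfrak g$, so it is transversal. For $n\ge4$, apply (∗).

For $n=3$ we show that $\mathfrak h+[\mathfrak g,\mathfrak h]=\mathfrak g$. The orbit $X$ is then open in the Euclidean topology, hence Zariski dense, and (∗) applies again. A three-dimensional Lie algebra is simple or solvable.

If $\mathfrak g$ is simple, it is $\mathfrak{so}_3$ or $\mathfrak{sl}_2(\mathbb R)$. By condition 3, $\mathfrak h$ is spanned by a semisimple element $x$. Hence

$$
\mathfrak g=\ker\operatorname{ad}x\oplus\operatorname{im}\operatorname{ad}x=\mathfrak h\oplus[\mathfrak g,\mathfrak h].
$$

If $\mathfrak g$ is solvable, then $\mathfrak d=[\mathfrak g,\mathfrak g]$ is a proper nilpotent ideal. The ideal $\mathfrak h+\mathfrak d$ must equal $\mathfrak g$. So $\mathfrak d$ is two-dimensional, and therefore abelian. It follows that $\mathfrak d=[\mathfrak h,\mathfrak d]$, as required. ∎

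## 5. Higher-dimensional stabilisers

In the next two lemmas, $\mathfrak g$ is a complex simple Lie algebra and $\mathbf G$ is its connected adjoint group. Let $\kappa$ be the Killing form, $\mathfrak t$ a Cartan subalgebra, $W$ the Weyl group and $c$ the Coxeter number. Besides basic structure theory and Borel's fixed point theorem, we use two classical results.

- **Steinberg** [GP, Theorem 5.1.4]: $\bigwedge^s\mathfrak t$ is an irreducible $W$-module for $0\le s\le\dim\mathfrak t$.
- **Kostant** [Ko]: for $k\ge1$, the number of roots of height $k$ equals the number of exponents that are at least $k$.

The first lemma is closely related to R. Brylinski's theorem on limits of subspaces of Cartan subalgebras; see [KW]. We give a direct proof.

**Lemma 5.** Let $A\le\mathfrak t$ and $Y\le\mathfrak g$ be subspaces of the same dimension $s$. Then $\kappa$ is nondegenerate on $A\times gY$ for some $g\in\mathbf G$.

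*Proof.* Let $\pi$ and $\pi_\alpha$ be the projections onto the summands of $\mathfrak g=\mathfrak t\oplus\bigoplus_\alpha\mathfrak g_\alpha$. Note that $\ker\pi=\mathfrak t^\perp$.

*Step 1: $\pi$ is injective on some $gY$.* Let $\rho$ be the maximum rank of $\pi g|_Y$ over $g\in\mathbf G$, and suppose that $\rho<s$. Let $O\subseteq\mathbf G$ be the Zariski open set where the rank is $\rho$. For each root $\alpha$, put

$$
O_\alpha=\{g\in O:\ \pi_\alpha(gY\cap\ker\pi)\ne0\}.
$$

This set is open, since it is the part of $O$ where $(\pi\oplus\pi_\alpha)g|_Y$ has rank greater than $\rho$.

Let $\Psi=\{\alpha:O_\alpha\ne\emptyset\}$. It is nonempty because $\rho<s$. If $\dot w\in\mathbf G$ represents $w\in W$, then $\dot wO_\alpha=O_{w\alpha}$. So $\Psi$ is $W$-invariant, and hence spans $\mathfrak t^*$.

Since $\mathbf G$ is irreducible, we can choose $g\in\bigcap_{\alpha\in\Psi}O_\alpha$. Since $\rho<s\le\dim\mathfrak t$, there is a nonzero $x\in\mathfrak t$ with $\kappa(x,gY)=0$.

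Let $y\in gY\cap\ker\pi$ and $z\in\mathfrak g$. The maps $\pi e^{t\operatorname{ad}z}|_{gY}$ have rank at most $\rho$, with equality at $t=0$. By the constant-rank fact, there is a smooth curve $y(t)\in gY$ with $y(0)=y$ and $\pi e^{t\operatorname{ad}z}y(t)=0$. Pairing with $x$ and differentiating gives

$$
0=\kappa(x,[z,y])+\kappa(x,y'(0))=\kappa(x,[z,y]).
$$

This holds for all $z$. By invariance and nondegeneracy of $\kappa$, we get $[x,y]=0$. Thus $\alpha(x)\pi_\alpha(y)=0$ for every root $\alpha$.

For each $\alpha\in\Psi$, some such $y$ has $\pi_\alpha(y)\ne0$, so $\alpha(x)=0$. Since $\Psi$ spans $\mathfrak t^*$, this forces $x=0$, a contradiction.

*Step 2.* Choose $g$ so that $Y'=\pi(gY)$ has dimension $s$. The form $\kappa$ induces a nondegenerate form on $\bigwedge^s\mathfrak t$. By Steinberg's theorem, the $W$-translates of the line $\bigwedge^sY'$ span $\bigwedge^s\mathfrak t$. So some $\bigwedge^s(wY')$ pairs nontrivially with $\bigwedge^sA$.

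This means that $\kappa$ is nondegenerate on $A\times wY'$. Since $\pi(\dot wgY)=wY'$, it is also nondegenerate on $A\times\dot wgY$. ∎

The next lemma says that the adjoint representation is $s$-thick in the sense of Nakamoto and Omoda [NO]. Its proof follows their idea of testing Borel-stable subspaces.

**Lemma 6.** Let $\mathfrak g$ have one of the types in the table of Theorem C, and let $s\le s_0$. For any two $s$-dimensional subspaces $A,Y\le\mathfrak g$, the form $\kappa$ is nondegenerate on $A\times gY$ for some $g\in\mathbf G$.

*Proof.* The pairs $(A,Y)$ for which the conclusion fails form a closed $(\mathbf G\times\mathbf G)$-stable subset of $\operatorname{Gr}(s,\mathfrak g)^2$. Suppose that it is nonempty. By Borel's fixed point theorem, it contains a pair in which $A$ is stable under the standard Borel subgroup and $Y$ is stable under the opposite one.

Grade $\mathfrak g=\bigoplus_{|k|\le c-1}\mathfrak g_k$ by height. The subspace $A$ is stable under the maximal torus, so it is graded. The only vectors killed by all simple root vectors are those of $\mathfrak g_{c-1}$. Hence $A\cap\mathfrak g_k\ne0$ with $k<c-1$ implies $A\cap\mathfrak g_{k+1}\ne0$. Since $\dim A=s$, this gives the first inclusion below, and the second follows by symmetry:

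$$
A\subseteq\bigoplus_{k\ge c-s}\mathfrak g_k,\qquad Y\subseteq\bigoplus_{k\ge c-s}\mathfrak g_{-k}. \tag{9}
$$

The largest exponent is $c-1$, and the two largest exponents are as follows.

| $B_r,C_r$ | $D_r$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|
| $2r-1,\ 2r-3$ | $2r-3,\ 2r-5$ | $5,1$ | $11,7$ | $11,8$ | $17,13$ | $29,23$ |

In each case their difference is at least $s_0$. By Kostant's theorem, $\dim\mathfrak g_k=1$ for $c-s\le k\le c-1$. So both inclusions in (9) are equalities. The Killing form pairs these two spaces nondegenerately, a contradiction. ∎

### Proof of Theorem C

We return to the real Lie algebra $\mathfrak g$, and put $s=\dim\mathfrak h$. The case $s=0$ follows from (∗), so assume $s\ge1$.

Let $U\le\mathfrak g$ have codimension $s$. Apply Lemma 5 in case 1, or Lemma 6 in case 2, with $A=\mathfrak h_{\mathbb C}$ and $Y=U_{\mathbb C}^\perp$. In fixed bases, let $f(g)$ be the determinant of the composite

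$$
\mathfrak h_{\mathbb C}\xrightarrow{\ g\ }\mathfrak g_{\mathbb C}\longrightarrow\mathfrak g_{\mathbb C}/U_{\mathbb C}.
$$

The lemma shows that $f$ is a nonzero holomorphic function on the connected group $\mathbf G$. So $z\mapsto f(e^{\operatorname{ad}z})$ is a nonzero entire function on $\mathfrak g_{\mathbb C}$. It cannot vanish identically on the real form $\mathfrak g$. Hence $\operatorname{Ad}(\exp z)\mathfrak h$ is a complement of $U$ for some $z\in\mathfrak g$. Thus $X$ is transversal.

In case 2, the inequality $4s_0\le\dim\mathfrak g$ holds for every type in the table. In case 1, unless the type is $A_1$, we have $c\ge3$ and therefore $\dim\mathfrak g=r(c+1)\ge4r\ge4s$. In all these cases (∗) applies.

In type $A_1$, the algebra $\mathfrak h$ is a semisimple line, and Theorem B applies. ∎

## 6. Associated sheaves

Let $\Gamma$ be a loopless multigraph and let $2s<n$. An *associated sheaf* in the sense of [V] is given by $s$-dimensional subspaces $S_v$ that pairwise meet trivially, together with a covector $\alpha_e\in(S_u+S_v)^\perp$ for each edge $e=uv$. Its $H^1$ vanishes exactly when the functionals

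$$
w\mapsto\alpha_e(w_u-w_v)\qquad(e=uv\in E) \tag{10}
$$

on $\bigoplus_v\mathbb V/S_v$ are linearly independent.

For the full Grassmannian, Vermant proves the following result when $s=1$. He obtains it for $s\le(n+2)/4$ conditionally on Szegő's conjecture.

**Theorem D.** Let $2s<n$. Let $X=\operatorname{Gr}(s,\mathbb V)$, or let $X\subseteq\operatorname{Gr}(s,\mathbb V)$ be irreducible and transversal with $4s\le n$. Then $H^1=0$ on a nonempty Zariski open set of the associated sheaves with all $S_v\in X$ if and only if

$$
|F|\le(n-s)|V(F)|-n\qquad(\emptyset\ne F\subseteq E).
$$

*Proof.* The functionals indexed by $F$ are defined on a space of dimension $(n-s)|V(F)|$. They vanish on the diagonal copy of $\mathbb V$, which has dimension $n$. This proves necessity.

For sufficiency, it is enough to find one independent sheaf, because independence is an open condition. Form $\Gamma'$ by subdividing each edge $e$ with a new vertex $b_e$. Give $b_e$ the family $\operatorname{Gr}(n-2s-1,\mathbb V)$, and give the old vertices the family $X$.

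We claim that $\mu(\Gamma')=0$. Let $F'\subseteq E(\Gamma')$ be nonempty. Suppose that $|F'|\ge2$ and that some $b_e$ has degree one in $F'$. Deleting its edge lowers the vertex sum in $\varepsilon(F')$ by at most $n$ and raises the other term by $n$. So the deletion does not decrease $\varepsilon$.

We may therefore assume that $F'$ is a single edge or the full subdivision of some $F\subseteq E$. In the first case $\varepsilon(F')=0$. In the second,

$$
\begin{aligned}
\varepsilon(F')&=(n-s)(2|F|-|V(F)|)+(2s+1)|F|-n(2|F|-1)\\
&=|F|-(n-s)|V(F)|+n\le0.
\end{aligned}
$$

This proves the claim.

The new vertices have degree two, so Theorem A(a) or A(b) shows that a generic configuration on $\Gamma'$ has no nonzero stress. Generically, the subspaces at the old vertices also pairwise meet trivially, and each $S_u+S_{b_e}+S_v$ is a hyperplane. Choose $\alpha_e$ with this hyperplane as its kernel.

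A linear relation among the functionals (10), with coefficients $\lambda_e$, gives a stress of $\Gamma'$: place

$$
\lambda_e\alpha_e,\quad-\lambda_e\alpha_e,\quad\lambda_e\alpha_e,\quad-\lambda_e\alpha_e
$$

on the four successive incidences of the path $u,b_e,v$. Hence every $\lambda_e$ is zero. ∎

## References

- **[Be]** D. I. Bernstein, Completion of tree metrics and rank 2 matrices, *Linear Algebra Appl.* 533 (2017), 1–13.
- **[BDG]** J. Brakensiek, M. Dhar and S. Gopi, Generalized GM-MDS: polynomial codes are higher order MDS, arXiv:2310.12888.
- **[BR]** E. Bolker and B. Roth, When is a bipartite graph a rigid framework?, *Pacific J. Math.* 90 (1980), 27–44.
- **[Co]** R. Connelly, Generic global rigidity, *Discrete Comput. Geom.* 33 (2005), 549–563.
- **[GP]** M. Geck and G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.
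- **[Ka]** G. Kalai, Hyperconnectivity of graphs, *Graphs Combin.* 1 (1985), 65–79.
- **[Ko]** B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, *Amer. J. Math.* 81 (1959), 973–1032.
- **[KW]** B. Kostant and N. Wallach, On a theorem of Ranee Brylinski, 2009.
- **[LY]** L. Lovász and Y. Yemini, On generic rigidity in the plane, *SIAM J. Algebraic Discrete Methods* 3 (1982), 91–98.
- **[NO]** K. Nakamoto and Y. Omoda, The classification of thick representations of simple Lie groups, arXiv:2008.12437.
- **[SV]** K. Stokes and J. Vermant, Structural rigidity and flexibility using graphs of groups, arXiv:2305.07588.
- **[Tan]** S. Tanigawa, Generic rigidity matroids with Dilworth truncations, arXiv:1010.5699.
- **[Tay]** T.-S. Tay, Linking $(n-2)$-dimensional panels in $n$-space II: $(n-2,2)$-frameworks and body and hinge structures, *Graphs Combin.* 5 (1989), 245–273.
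- **[Ty]** M. Tyomkyn, On plane rigidity matroids, arXiv:2602.11892.
- **[V]** J. Vermant, Homological methods in rigidity theory using graphs of groups, arXiv:2603.05435.
- **[W1]** W. Whiteley, A matroid on hypergraphs, with applications in scene analysis and geometry, *Discrete Comput. Geom.* 4 (1989), 75–95.
- **[W2]** W. Whiteley, Some matroids from discrete applied geometry, in *Matroid Theory*, Contemp. Math. 197, American Mathematical Society, 1996.
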